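\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{graphicx}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\LOCAL}{\mathsf{LOCAL}}
\newcommand{\OLOCAL}{\mathsf{O}\text{-}\mathsf{LOCAL}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\cF}{\mathcal{F}}

\title{Near-Optimal Awake Complexity Bounds\\ for Sequential Greedy Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the class $\OLOCAL$ of sequential greedy problems in the sleeping model, where a node pays only for the rounds in which it is awake. Balliu, Fraigniaud, Olivetti, and Rabie showed that every problem in the class can be solved deterministically with $O(\sqrt{\log n}\cdot\log^* n)$ awake rounds per node. To our knowledge, no super-constant lower bound was known for the class, and no better upper bound was known for it even with randomness.

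\begin{description}
\item[Deterministic algorithms:] We prove that greedy (first-fit) coloring, which belongs to $\OLOCAL$, needs $\Omega\big(\sqrt{\log n/\log\log n}\big)$ awake rounds. This holds on trees, with unbounded messages and unbounded running time. It determines the deterministic awake complexity of the class up to a factor of $O(\sqrt{\log\log n}\cdot\log^* n)$. The same lower bound holds for coloring trees with as many as $2^{O(\sqrt{\log n})}$ colors.
\item[Randomized algorithms:] We show that every $\OLOCAL$ problem can be solved with high probability with $O(\log\log n)$ awake rounds in polylogarithmic time, and that greedy coloring needs $\Omega\big(\sqrt{\log\log n/\log\log\log n}\big)$ awake rounds. Hence randomness reduces the awake complexity of the class exponentially, and by no more than that.
\end{description}
\end{abstract}

\section{Introduction}\label{sec:intro}

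The \emph{sleeping model}~\cite{CGP20} is a version of the $\LOCAL$ model that accounts for energy. The network is a graph $G$ with $n$ nodes and maximum degree at most $\Delta$. The nodes have distinct identifiers, know $n$, and share a clock. In each round a node is awake or asleep. An awake node sends a message of any length to each neighbor, receives the messages of its awake neighbors, computes, and chooses the next round in which it will be awake. Messages to sleeping nodes are lost.

The \emph{awake complexity} of an algorithm is the largest number of rounds in which any one node is awake. Its \emph{time} counts all rounds. We write $[x]=\{1,\ldots,x\}$, and $\log$ has base two.

\paragraph{Sequential greedy problems.}
A labeling problem is in $\OLOCAL$~\cite{BM21,BFOR24} if it has a greedy rule of the following kind. Fix any acyclic orientation of $G$. The rule computes the output of $v$ from the subgraph induced by the nodes reachable from $v$, their inputs, and the outputs already given to those of them other than $v$. The result must be a valid solution for every acyclic orientation. Maximal independent set (MIS) and $(\Delta+1)$-coloring are in the class.

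So is \emph{greedy coloring}, also called Grundy or first-fit coloring. It asks for a proper coloring by positive integers in which a node of color $\gamma$ has a neighbor of every color below $\gamma$. The rule is to take the least color not used by an out-neighbor.

\paragraph{A simple algorithm for colored graphs.}
Given a proper $C$-coloring, a greedy rule can be applied to one color class after another. Barenboim and Maimon showed that this costs only $O(\log C)$ awake rounds, using the following schedule.

\begin{lemma}[Binary schedule~\cite{BM21}]\label{lem:schedule}
Let each node have a class in $[C]$, and divide time into phases $1,\ldots,C$, each starting with one exchange round. There is a schedule in which every node is awake in $O(\log C)$ exchange rounds and the following holds. By the exchange round of phase $b$, a node of class $b$ has received, from each neighbor of class $a<b$, a message prepared at the end of phase $a$.
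\end{lemma}
\begin{proof}
For $0\le i\le\log C$, a node of class $a$ listens in phase $2^i\lfloor a/2^i\rfloor$ and sends in phase $2^i(\lfloor a/2^i\rfloor+1)$, if these phases exist. If $a<b$ and $i$ is the highest bit where they differ, then $2^i(\lfloor a/2^i\rfloor+1)=2^i\lfloor b/2^i\rfloor$, and this number lies in $(a,b]$.
\end{proof}

Together with Linial's $O(\Delta^2)$-coloring~\cite{Lin92}, this solves every $\OLOCAL$ problem with awake complexity $O(\log\Delta+\log^* n)$.

\paragraph{Clusters.}
Consider a rooted forest with labels in $[R]$ that increase from parent to child, where each node knows its own label and that of its parent. Each root can gather the information in its tree, and send an answer back, in $O(R)$ time with $O(1)$ awake rounds per node~\cite{BM21}. For the gathering, run steps $R,R-1,\ldots,1$, and in step $a$ wake the nodes of label $a$ and their children. The answer travels in the opposite order. Thus a cluster with a known spanning tree is about as cheap as one node.

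Balliu, Fraigniaud, Olivetti, and Rabie~\cite{BFOR24} used such clusters to reduce the number of colors to $2^{O(\sqrt{\log n})}$. This gave awake complexity $O(\sqrt{\log n}\cdot\log^* n)$ for the whole class.

\paragraph{The open problem.}
Can this bound be improved to, say, $O(\log\log n)$ or $O(\log^* n)$? Nothing that was known excluded even $O(1)$. The forest procedure shows the difficulty: information can travel arbitrarily far while each node wakes only a constant number of times. For this reason the locality arguments of the $\LOCAL$ model do not apply directly, as noted in~\cite{BM21,DPR26}.

\paragraph{Summary.}
\Cref{tab:old} lists the existing bounds. \Cref{sec:related} discusses further work.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\multicolumn{1}{l}{\bf Problem}&\multicolumn{1}{l}{\bf Type}&\multicolumn{1}{l}{\bf Awake complexity}&\multicolumn{1}{l}{\bf Reference}\\\hline
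any problem & deterministic & $O(\log n)$ & \cite{BM21}\\\hline
all of $\OLOCAL$ & deterministic & $O(\log\Delta+\log^* n)$ & \cite{BM21}\\\hline
all of $\OLOCAL$ & deterministic & $O(\sqrt{\log n}\cdot\log^* n)$ & \cite{BFOR24}\\\hline
MIS & randomized & $O(\log\log n)$ & \cite{DMP23,GP23}\\\hline
$(\Delta+1)$-coloring & randomized & $O(\log\log n)$ & \cite{DFRZ24}\\\hline
\end{tabular}
\caption{Existing bounds}\label{tab:old}
\end{table}

\subsection{Our contribution}

\paragraph{Deterministic algorithms.}
We answer the question in the negative. Greedy coloring of trees needs
\[
\Omega\left(\min\left\{\frac{\log\Delta}{\log\log\Delta},\ \sqrt{\frac{\log n}{\log\log n}}\right\}\right)
\]
awake rounds. So both deterministic algorithms for $\OLOCAL$ in \cref{tab:old} are near-optimal, one in its dependence on $\Delta$ and the other in its dependence on $n$. We also prove a lower bound for coloring trees with any given number of colors. It shows that the decomposition algorithm of~\cite{BFOR24} is near-optimal as well.

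\paragraph{Randomized algorithms.}
We solve every $\OLOCAL$ problem with $O(\log\log n)$ awake rounds in $O(\log^6 n)$ time, with high probability. This awake complexity was known for particular problems, through arguments specific to them. We obtain it from a network decomposition with polylogarithmically many colors. We also prove a randomized lower bound of the form $(\log\log n)^{1/2-o(1)}$. See \cref{tab:new}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\resizebox{\linewidth}{!}{
\begin{tabular}{|l|l|l|l|}
\multicolumn{1}{l}{\bf Problem}&\multicolumn{1}{l}{\bf Type}&\multicolumn{1}{l}{\bf Awake complexity}&\multicolumn{1}{l}{\bf Reference}\\\hline
greedy coloring of trees & deterministic & $\Omega\big(\sqrt{\log n/\log\log n}\big)$ & \cref{thm:greedy}\\\hline
$c$-coloring of trees & deterministic & $\Omega\big(\min\big\{\log n/\log c,\sqrt{\log n/\log\log n}\big\}\big)$ & \cref{thm:color}\\\hline
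all of $\OLOCAL$ & randomized & $O(\log\log n)$ & \cref{thm:upper}\\\hline
greedy coloring of trees & randomized & $\Omega\big(\sqrt{\log\log n/\log\log\log n}\big)$ & \cref{thm:greedy}\\\hline
\end{tabular}}
\caption{New bounds}\label{tab:new}
\end{table}

\paragraph{What remains open.}
A factor of $O(\sqrt{\log\log n}\cdot\log^* n)$ separates the deterministic bounds, and the gap between the randomized bounds is roughly quadratic. Our lower bounds settle the question for the class through greedy coloring. They do not apply to MIS or to $(\Delta+1)$-coloring, which may be easier.

\paragraph{Techniques.}
Our starting point is the work of Chang, Duan, and Jiang~\cite{CDJ21} on leader election in single-hop radio networks. For their energy lower bounds, they label each time slot at random with ``listen'' or ``transmit''. A device with energy $k$ agrees with the labels with probability at least $2^{-k}$, and devices that agree with them never hear each other. They also handle adaptivity by counting the \emph{potential active time slots} of a device over its possible executions.

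We carry these two ideas to multi-hop networks. Our random labels select nodes whose $i$th wake-up can meet only the $i$th wake-up of a selected neighbor. Between such nodes, sleeping gives no advantage over the $\LOCAL$ model. With unbounded messages, a node has too many possible executions to count. The main new step is a construction of trees in which only $O(k^2)$ potential wake-up times per node matter.

Our algorithm adapts their idea for dense instances, where a long job is passed along a queue and each device serves one turn. Here the job is a long flooding process, and each node forwards in one step of it.

\subsection{Related Work}\label{sec:related}

\paragraph{Lower bounds on energy.}
Global problems such as broadcast and minimum spanning tree need $\Omega(\log n)$ awake rounds~\cite{CDHHLP18,BM21,AMP22}. These bounds are proved on paths and cycles, where every $\OLOCAL$ problem has constant awake complexity. Our \cref{lem:barrier}, used only to pad instances, is a deterministic version of the argument in~\cite{CDHHLP18,AMP22}. Dufoulon, Pandurangan, and Robinson~\cite{DPR26} recently proved polynomial lower bounds that rely on a limited message size. For earlier single-hop bounds see~\cite{CKPWZ17}. The random labeling argument is related to Hansel's lemma~\cite{Han64} and to Bollob\'as's set-pair inequality~\cite{Bol65}.

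\paragraph{The $\LOCAL$ model.}
Linial~\cite{Lin92} proved lower bounds for coloring trees from graphs of large girth and chromatic number, and we use such graphs too. Our passage from deterministic to randomized lower bounds is the union bound of Chang, Kopelowitz, and Pettie~\cite{CKP19}. Greedy coloring in the $\LOCAL$ model was studied in~\cite{GKKKN09}. Trees can be $c$-colored in $O(\log n/\log c+\log^* n)$ rounds for large $c$~\cite{BE10}. Hence \cref{thm:color} is tight, up to the additive $\log^* n$, when $c\ge 2^{\sqrt{\log n\log\log n}}$.

\paragraph{Network decomposition.}
Clustering by random priorities is due to Linial and Saks~\cite{LS93}. The fact that the best priority in a growing set rarely changes also underlies Cohen's least-element lists~\cite{Coh97}. We remove a few remaining conflicts by a randomized form of Linial's color reduction~\cite{Lin92}, applied to out-neighbors as in~\cite{BE10}. The reduction from $\OLOCAL$ problems to decompositions is from~\cite{BFOR24}.

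\section{Randomized Algorithm}\label{sec:upper}

In this section we prove the following theorem. The lower bounds in \cref{sec:lower} can be read independently.

\begin{theorem}\label{thm:upper}
For every constant $\beta\ge1$, every $\OLOCAL$ problem has a randomized algorithm with awake complexity $O(\log\log n)$ and time $O(\log^6 n)$ that succeeds with probability at least $1-n^{-\beta}$.
\end{theorem}

\begin{definition}[Rooted decomposition]
A $(C,D)$-rooted decomposition is a coloring of the nodes with $C$ colors, not necessarily proper, together with a rooted spanning tree of depth at most $D$ for each monochromatic connected component. These components are called clusters. Every node knows its color, its parent, and its depth.
\end{definition}

\begin{lemma}\label{lem:decomp}
For every constant $\beta\ge1$, an $(O(\log^5 n),O(\log n))$-rooted decomposition can be computed with probability at least $1-n^{-\beta}$, with awake complexity $O(\log\log n)$ and in time $O(\log n)$.
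\end{lemma}

We prove \cref{lem:decomp} in \cref{sec:alg,sec:analysis}, after deriving the theorem from it as in~\cite{BFOR24}.

\begin{proof}[Proof of \cref{thm:upper}]
Compute the decomposition, with parameters $C$ and $D$. Orient each edge toward the smaller color, and inside a cluster toward the smaller identifier. This orientation is acyclic. Run \cref{lem:schedule} with the colors as classes and with phases of length $O(D)$. The message of a node describes the subgraph reachable from it, with all inputs and outputs.

After the exchange round of phase $b$, the root of each cluster of color $b$ gathers what its nodes know. It applies the greedy rule to them in order of identifier and sends each its output and reachable subgraph. The time is $O(CD)$, and each node is awake $O(\log C)$ times.
\end{proof}

\subsection{Algorithm}\label{sec:alg}

\paragraph{High-level idea.}
We flood random priorities for $O(\log n)$ steps, and each node keeps the best one it has seen. To save energy, each node forwards in a single random step, its \emph{shift}. A node then hears only a sample of its neighbors in each step. However, only polylogarithmically many neighbors can hold a better value than the best of the sample, and we separate the node from those by using more colors.

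\paragraph{Random choices.}
We may assume that $n$ is large. Let $L=\lceil(\beta+3)\log n\rceil$ and $d=2L^2$. Each node $v$ independently and uniformly picks a priority in $[2^L]$, a shift in $[2L]$, and values $h_1(v),\ldots,h_L(v)\in[2d]$. We compare nodes by priority, breaking ties by identifier. Let $S_t$ be the set of nodes with shift $t$. In the first round, all nodes learn the identifiers of their neighbors.

There are two passes. In the first, the nodes of $S_1,\ldots,S_L$ are \emph{relays}, and the others are \emph{targets}. Only targets get colors. The second pass exchanges the two halves of the shifts and uses new colors. We describe the first pass. A relay's \emph{class} is its shift, and the targets have class $L+1$.

Define $y_0(v)=v$ and, for $t\in[L]$,
\[
y_t(v)=\max\big(\{y_{t-1}(v)\}\cup\{y_{t-1}(u): u\in N(v)\cap S_t\}\big).
\]
For a relay $u\in S_t$, put $z(u)=y_{t-1}(u)$. Then $y_t(v)$ is the maximum of $v$ and the values $z(u)$ of its neighbors in $S_1\cup\cdots\cup S_t$.

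\paragraph{The steps of a pass.}
\begin{enumerate}
\item Run \cref{lem:schedule} on the classes. Each relay computes $z(u)$ from what it hears from lower classes, and then announces $z(u)$ and its shift. Each target $v$ thereby learns $y_0(v),\ldots,y_L(v)$.

\item Each target $v$ lets $\theta(v)$ be the least $t\in[L]$ with $y_t(v)=y_{t-1}(v)$, and puts $z(v)=y_{\theta(v)}(v)$. In one round, the targets exchange $\theta$, $z$, and $h_1,\ldots,h_L$.

\item Let $\Out(v)$ be the set of targets $u\in N(v)$ with $\theta(u)=\theta(v)$ and $z(u)>z(v)$. Let $i(v)$ be the least $i\in[L]$ such that $h_i(v)\ne h_i(u)$ for all $u\in\Out(v)$. The \emph{type} of $v$ is the triple $\big(\theta(v),i(v),h_{i(v)}(v)\big)$.

\item Each node $v$ with $z(v)\ne v$ picks as its parent a neighbor $u$ of lower class with $z(u)=z(v)$. Each root of the resulting forest gathers the identifiers, types, and neighbor lists of the targets in its tree.

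\item For each type, the root takes the subgraph of $G$ induced by its targets of that type. It computes an $(O(\log n),O(\log n))$-rooted decomposition of this subgraph locally and sends the result to these targets. The final color of a target consists of its type and its color in this local decomposition.
\end{enumerate}
Step 5 uses the fact that every graph on at most $n$ nodes has a coloring with $O(\log n)$ colors whose monochromatic components have diameter $O(\log n)$~\cite{AP90,LS93}. A node for which $\theta(v)$ or $i(v)$ does not exist gives up.

\subsection{Analysis}\label{sec:analysis}

\begin{lemma}[Few changes]\label{lem:changes}
Fix a node $v$ and condition on all priorities being distinct. The probability that $y_t(v)\ne y_{t-1}(v)$ for every $t\in[L]$ is at most $2^{-L}$.
\end{lemma}
\begin{proof}
Fix the shifts. Let $R_0(v)=\{v\}$, and let $R_t(v)$ be the union of $R_{t-1}(v)$ and the sets $R_{t-1}(u)$ for $u\in N(v)\cap S_t$. These sets do not depend on the priorities, and $y_t(v)=\max R_t(v)$. Write $r_t=|R_t(v)|$.

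The order of the nodes is uniformly random. The event that $\max R_t(v)$ is outside $R_{t-1}(v)$ has probability $1-r_{t-1}/r_t$. It is independent of the order within $R_{t-1}(v)$, which determines the corresponding events for earlier steps. By the inequality of arithmetic and geometric means, the probability in the statement is
\[
\prod_{t=1}^L\Big(1-\frac{r_{t-1}}{r_t}\Big)\le\prod_{t=1}^L\ln\frac{r_t}{r_{t-1}}\le\Big(\frac{\ln n}{L}\Big)^L\le2^{-L}.\qedhere
\]
\end{proof}

\begin{lemma}[Few exceptions]\label{lem:exceptions}
Fix a node $v$ and $t\in[L]$. With probability at least $1-2^{-L}$, fewer than $d$ targets $u\in N(v)$ satisfy $y_{t-1}(u)>y_t(v)$.
\end{lemma}
\begin{proof}
Condition on the priorities and on $S_1,\ldots,S_{t-1}$. This determines $y_{t-1}$. Let $U$ be the set of neighbors of $v$ outside $S_1\cup\cdots\cup S_{t-1}$. It contains every target adjacent to $v$, so we may assume $|U|\ge d$. The nodes of $U$ belong to $S_t$ independently, each with probability at least $1/(2L)$.

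Sort $U$ by non-increasing $y_{t-1}$. Except with probability $(1-1/(2L))^d\le e^{-L}$, some node $w$ among the first $d$ is in $S_t$. Then $y_t(v)\ge y_{t-1}(w)$, and only the nodes before $w$ can have a larger value.
\end{proof}

\begin{proof}[Proof of \cref{lem:decomp}]
Suppose the priorities are distinct and the bad events of \cref{lem:changes,lem:exceptions} do not occur. Then $\theta(v)$ exists for every target $v$. If $u\in\Out(v)$ and $t=\theta(v)$, then $y_{t-1}(u)=z(u)>z(v)=y_t(v)$. Hence $|\Out(v)|<d$. The sets $\Out(v)$ are independent of the values $h_i$, so $i(v)$ exists except with probability $2^{-L}$. Over both passes, the total failure probability is at most $(n^2+2n(L+2))2^{-L}\le n^{-\beta}$.

Assume there is no failure. Adjacent targets $u,v$ of the same type satisfy $z(u)=z(v)$. Otherwise we may assume $z(u)>z(v)$, so $u\in\Out(v)$, and then their common index $i$ has $h_i(u)\ne h_i(v)$, a contradiction.

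The parent in Step 4 exists by the definition of $z$. Along parent pointers the class decreases and $z$ stays the same, and a root $w$ has $z(w)=w$. So the root of $v$ is the node $z(v)$, and adjacent targets of the same type have the same root. Every monochromatic component of the final coloring is therefore a cluster of one local decomposition. There are $2dL^2=4L^4$ types, so the number of colors is $O(\log^5 n)$.

Step 1 costs $O(\log L)$ awake rounds. The other steps cost $O(1)$, since the classes serve as increasing labels for the forest. The time is $O(L)$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Our lower bounds hold even if the identifiers are exactly $1,\ldots,n$ and each node initially knows $n$, $\Delta$, and the identifiers of its neighbors. We identify a node with its identifier. Time, message size, and local computation are unrestricted.

\begin{theorem}[Coloring trees]\label{thm:color}
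For $c\ge2$, every deterministic algorithm that properly $c$-colors all $n$-node trees has awake complexity
\[
\Omega\left(\min\left\{\frac{\log n}{\log c},\ \sqrt{\frac{\log n}{\log\log n}}\right\}\right).
\]
\end{theorem}

\begin{theorem}[Greedy coloring]\label{thm:greedy}
Consider greedy coloring on $n$-node trees of maximum degree at most $\Delta$. Every deterministic algorithm has awake complexity
\[
\Omega\left(\min\left\{\frac{\log\Delta}{\log\log\Delta},\ \sqrt{\frac{\log n}{\log\log n}}\right\}\right).
\]
If a randomized algorithm is correct and keeps every node awake for at most $k$ rounds with probability at least $1-1/n$ on each such tree, then
\[
k=\Omega\left(\min\left\{\frac{\log\Delta}{\log\log\Delta},\ \sqrt{\frac{\log\log n}{\log\log\log n}}\right\}\right).
\]
\end{theorem}

On a tree, a rooted decomposition with $C$ colors gives a proper $2C$-coloring: pair each color with the parity of the depth. So \cref{thm:color} has the following consequence, which covers the decomposition of~\cite{BFOR24}.

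\begin{corollary}
Deterministically computing a rooted decomposition with $2^{O(\sqrt{\log n})}$ colors, of any depth, needs $\Omega\big(\sqrt{\log n/\log\log n}\big)$ awake rounds.
\end{corollary}

Both theorems follow from one lemma. Say that an execution is \emph{$(k,c)$-successful} if every node is awake for at most $k$ rounds and the outputs form a proper coloring with colors in $[c]$.

\begin{lemma}[Hard trees]\label{lem:hard}
Let $k,c\ge1$ be integers, let $q=c(6k^2)^k$ and $s=(4q)^{8k+9}$, and let $n\ge s$. There is a family $\cF$ of at most $(s+1)^s$ trees on the node set $[n]$ with these properties.
\begin{itemize}
\item Each tree in $\cF$ has maximum degree at most $129q^2$, and at most $s$ of its nodes have degree three or more.
\item For every deterministic algorithm, there is a tree in $\cF$ on which its execution is not $(k,c)$-successful.
\end{itemize}
\end{lemma}

The proof of \cref{lem:hard} occupies \cref{sec:protocols,sec:trees,sec:stable,sec:labels}.

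\begin{proof}[Proof of \cref{thm:color}]
If the awake complexity is $k$, then \cref{lem:hard} gives $n<s$. Hence $\log n=O(k\log c+k^2\log(k+1))$, which is the claimed bound.
\end{proof}

\begin{proof}[Proof of \cref{thm:greedy}]
We first bound the colors of a greedy coloring of a tree in $\cF$. From a node of color $\gamma\ge4$, consider the nodes of color at least $4$ reachable along paths of decreasing colors. There are at least $2^{\gamma-4}$ of them, including the node itself. This follows by induction, because the neighbors of colors $4,\ldots,\gamma-1$ contribute disjoint sets in a tree. All these nodes have degree at least three. Hence $\gamma\le\log s+4$.

Let $k$ be the awake bound of the algorithm. We may increase $k$ to exceed any absolute constant. Take $c=k^3$. Then $\log q=O(k\log k)$ and $\log s=O(k^2\log k)$, so $\log s+4\le c$. A correct execution within the awake bound on a tree in $\cF$ is therefore $(k,c)$-successful. In the deterministic case, \cref{lem:hard} now gives $\Delta<129q^2$ or $n<s$, which is the first bound.

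In the randomized case, suppose $\Delta\ge129q^2$ and $n>(s+1)^s$. The probability of failing on at least one tree of $\cF$ is at most $|\cF|/n<1$. Fixing the random bits then gives a deterministic algorithm that contradicts \cref{lem:hard}. So $\Delta<129q^2$ or $\log\log n=O(\log s)=O(k^2\log k)$, which is the second bound.
\end{proof}

\paragraph{High-level idea.}
Take a graph $H$ of large girth with no large independent set. Around each node $v$ of $H$ we grow a tree, one level at a time, and run the algorithm on it. If $u$ and $v$ could meet at wake-ups with different indices, we stop growing across the edge $uv$. Information that reaches $v$ over this edge then comes from a small fixed subtree, however long its route within that subtree.

Across the other edges, each wake-up extends a node's knowledge by a bounded distance. As a result, every two levels fix one more action of the root. At the end, the random labeling argument finds a large set of nodes between which we never stopped growing. Two of them are adjacent and have the same color, and we glue their trees together.

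\subsection{Protocols and Barriers}\label{sec:protocols}

Fix $k$, $c$, $n$, and a deterministic algorithm. We will also run the algorithm on trees that use only some of the identifiers in $[n]$, so we first put it in a form that is defined on all of them.

Every node wakes exactly $k$ times. The \emph{signal} from $u$ to $v$ in a round is the message that $u$ sends to $v$, or $\bot$ if $u$ is asleep or sends nothing. An awake node \emph{reads} the signals of all its neighbors. The \emph{$i$th action} of a node consists of the round of its $i$th wake-up and the signals it sends in that round. This action is a function of the node's identifier, its set of neighbors, and what it read at its first $i-1$ wake-ups. After its $k$th wake-up, the node outputs a color in $[c]$.

To obtain this form, let a node follow the algorithm, and add silent wake-ups if it halts early. If the algorithm is undefined on the node's history, asks for more than $k$ wake-ups, or gives no output in $[c]$, the node uses any remaining wake-ups silently and outputs $1$. This does not change the outputs of a $(k,c)$-successful execution. So it suffices to find a tree in $\cF$ on which this \emph{protocol} gives two adjacent nodes the same color.

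For an edge $uv$ of a tree $T$, the \emph{$u$-side of $uv$} is the component of $T-uv$ that contains $u$.

\begin{lemma}[Cut and paste]\label{lem:paste}
Let two trees $T$ and $T'$ contain the edge $uv$ and have the same $u$-side of $uv$. Let $\tau$ be a round or $\infty$. Suppose that the signal from $v$ to $u$ is the same in both runs in every round before $\tau$ in which $u$ is awake in the run on $T$. Then every node on the $u$-side reads the same signals before round $\tau$ in both runs. It also has the same wake-ups and sends the same signals up to and including round $\tau$.
\end{lemma}
\begin{proof}
These nodes have the same initial knowledge in both trees. Use induction on the round. What they read in earlier rounds determines which of them are awake and what they send. The only signal they read from outside the $u$-side is that of $v$.
\end{proof}

The next lemma will let us add nodes to a tree without changing the execution that interests us. A path is \emph{bare} in a tree if its inner nodes have no neighbors outside the path.

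\begin{lemma}[Barrier]\label{lem:barrier}
Any $3^k$ identifiers can be arranged in a path with an inner node, called its gate, whose $k$ actions are the same in every tree that contains the path as a bare path.
\end{lemma}
\begin{proof}
We show by induction on $i\le k$ that $3^i$ identifiers suffice to fix the first $i$ actions of the gate. For $i=1$, take a path on three nodes. The first action of the middle node depends only on its initial knowledge.

For the inductive step, take three disjoint paths that work for $i$. Let $x$ be a gate whose $i$th wake-up is earliest, say in round $\tau$. Concatenate the paths with that of $x$ in the middle. The $i$th wake-ups of the two outer gates are not before $\tau$, so their signals are fixed through round $\tau$. Hence everything read through round $\tau$ by the nodes strictly between them is fixed. This includes the first $i$ wake-ups of $x$, so its $(i+1)$st action is fixed.
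\end{proof}

\subsection{Growing the Trees}\label{sec:trees}

We use the following form of Erd\H{o}s's theorem~\cite{Erd59}, and include its proof to record the parameters.

\begin{lemma}[Host graph]\label{lem:host}
For integers $q\ge2$ and $g\ge3$, there is a graph with $m\le(4q)^{2g}$ nodes, girth at least $g$, and maximum degree at most $128q^2$, in which every independent set has fewer than $m/q$ nodes.
\end{lemma}
\begin{proof}
Let $\delta=16q^2$ and $M=\delta^g$. Take a random graph on $M$ nodes with edge probability $\delta/M$. In expectation it has at most $\sum_{i=3}^{g-1}\delta^i/(2i)\le M/8$ cycles shorter than $g$, and at most $M/8$ nodes of degree above $8\delta$. With probability at least $1/2$, these two numbers sum to at most $M/2$.

Let $a=M/(2q)$. An independent set of size $a$ exists with probability at most $2^M\exp(-(\delta/M)a^2/4)=(2/e)^M<1/2$. So some outcome has the first property and no such set. Delete its nodes of degree above $8\delta$ and one node from each short cycle. At least $M/2$ nodes remain.
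\end{proof}

Let $H$ be such a graph on the node set $[m]$, with $q$ as in \cref{lem:hard} and $g=4k+4$. For each $v\in[m]$, use \cref{lem:barrier} to build a barrier $P_v$ on $3^k$ new identifiers. To \emph{attach} $P_v$ means to join a fixed end of it to $v$. As $m(3^k+1)\le s$, all identifiers can be taken from $[s]$.

For every node $v$ of $H$ and every \emph{level} $\ell=0,1,\ldots,2k$, we define a tree $T_\ell(v)$ with root $v$. Let $a_i^\ell(v)$ be the $i$th action of $v$ in the run on $T_\ell(v)$, and let $t_i^\ell(v)$ be its round.

\begin{definition}[Live edge]\label{def:live}
An edge $uv$ of $H$ \emph{clashes at level $\ell$} if there are distinct $i,i'\in[k]$ with $2i-1\le\ell$ such that
\[
t_i^\ell(v)=t_{i'}^\ell(u)\qquad\text{or}\qquad t_i^\ell(u)=t_{i'}^\ell(v).
\]
The edge is \emph{$\ell$-live} if it clashes at none of the levels $0,\ldots,\ell$.
\end{definition}

The tree $T_0(v)$ consists of the edges of $H$ at $v$, with $P_v$ attached. For $\ell<2k$, the tree $T_{\ell+1}(v)$ also contains these edges and $P_v$. For each neighbor $u$ of $v$ in $H$, its $u$-side of $uv$ is
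\[
\begin{cases}
\text{the $u$-side of $uv$ in } T_\ell(u), & \text{if $uv$ is $\ell$-live,}\\
\text{the $u$-side of $uv$ in } T_\ell(v), & \text{otherwise.}
\end{cases}
\]
Being $\ell$-live depends only on trees of levels at most $\ell$, so the definition is not circular.

By induction, $T_\ell(v)$ is a subtree of $H$ of depth at most $\ell+1$, with barriers attached to some of its nodes. Indeed, the sides chosen for two neighbors of $v$ avoid $v$. If they shared a node, then $H$ would have a cycle of length at most $2\ell+4\le4k+2$. In particular, no identifier is repeated.

\subsection{Stability of the Actions}\label{sec:stable}

For $j\in[k]$, call $a_j(v)=a_j^{2j-2}(v)$ the \emph{standard} $j$th action of $v$, and let $t_j(v)$ be its round. For an edge $uv$ of $H$, let $\sigma_j(u,v)$ be the signal for $v$ in $a_j(u)$ if $t_j(u)=t_j(v)$, and let $\sigma_j(u,v)=\bot$ otherwise.

\begin{lemma}[Stability]\label{lem:stable}
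The following hold for every $j\in[k]$, every node $v$ of $H$, and every neighbor $u$ of $v$ in $H$.
\begin{enumerate}
\item[$(A_j)$] If $2j-2\le\ell\le2k$, then $a_j^\ell(v)=a_j(v)$.
\item[$(B_j)$] If $2j-1\le\ell\le2k-1$ and $uv$ is $\ell$-live, then in the run on $T_\ell(u)$ the signal from $u$ to $v$ in round $t_j(v)$ is $\sigma_j(u,v)$.
\item[$(C_j)$] If $2j\le\ell\le2k$ and $uv$ is $(\ell-1)$-live, then in the run on $T_\ell(v)$ the signal from $u$ to $v$ in round $t_j(v)$ is $\sigma_j(u,v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove the statements in the order $A_1,B_1,C_1,A_2,B_2,\ldots$, each for all nodes and edges. Statement $(A_1)$ holds because the root has the same neighbors at every level.

\medskip\noindent\emph{Proof of $(B_j)$.}
By $(A_j)$, we have $t_j(v)=t_j^\ell(v)$. The edge does not clash at level $\ell$, and $2j-1\le\ell$. So in the run on $T_\ell(u)$, the root $u$ can be awake in round $t_j(v)$ only at its $j$th wake-up. By $(A_j)$, its $j$th action is $a_j(u)$. Its signal to $v$ in that round is therefore $\sigma_j(u,v)$.

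\medskip\noindent\emph{Proof of $(C_j)$.}
Write the level as $\ell+1$. Thus $2j-1\le\ell\le2k-1$ and $uv$ is $\ell$-live. We compare the runs on $T_{\ell-1}(v)$, $T_\ell(u)$, and $T_{\ell+1}(v)$.

First we show that the first $j$ actions of $v$ are standard in the run on $T_\ell(u)$, where $v$ is not the root. They are standard in the run on $T_{\ell-1}(v)$, by $(A_1),\ldots,(A_j)$ and $\ell-1\ge2j-2$. These two trees have the same $v$-side of $uv$, because the edge is $(\ell-1)$-live. For each $i<j$, the signal from $u$ to $v$ in round $t_i(v)$ equals $\sigma_i(u,v)$ in both runs. On $T_{\ell-1}(v)$ this is $(C_i)$, which applies since $\ell-1\ge2i$. On $T_\ell(u)$ it is $(B_i)$. Now \cref{lem:paste}, applied to the $v$-side with $\tau=t_j(v)$, gives the claim.

The first $j$ actions of $v$ are also standard in the run on $T_{\ell+1}(v)$, by $(A_1),\ldots,(A_j)$. So the runs on $T_\ell(u)$ and $T_{\ell+1}(v)$ have the same signals from $v$ to $u$ through round $t_j(v)$. These two trees have the same $u$-side of $uv$, because the edge is $\ell$-live. By \cref{lem:paste}, the signal from $u$ to $v$ in round $t_j(v)$ is the same in both runs. By $(B_j)$, it equals $\sigma_j(u,v)$.

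\medskip\noindent\emph{Proof of $(A_{j+1})$, for $j<k$.}
Let $2j\le\ell<2k$, and compare the runs on $T_\ell(v)$ and $T_{\ell+1}(v)$. In both, the first $j$ actions of $v$ are standard. Consider a neighbor $u$ of $v$ in these trees.

If $uv$ is an $\ell$-live edge of $H$, then it is also $(\ell-1)$-live. By $(C_1),\ldots,(C_j)$, in both runs $v$ reads $\sigma_i(u,v)$ from $u$ at its $i$th wake-up, for every $i\le j$.

Otherwise $u$ lies on $P_v$ or the edge is not $\ell$-live, and the two trees have the same $u$-side of $uv$. The signals from $v$ to $u$ agree through round $t_j(v)$. By \cref{lem:paste}, so do the signals from $u$ to $v$.

Thus $v$ reads the same signals at its first $j$ wake-ups in both runs, and $a_{j+1}^\ell(v)=a_{j+1}^{\ell+1}(v)$. Chaining these equalities from level $2j$ proves $(A_{j+1})$.
\end{proof}

\subsection{Finding a Monochromatic Edge}\label{sec:labels}

Call an edge of $H$ \emph{surviving} if it is $(2k-1)$-live. The algorithm may cause most edges to clash. The next lemma, our version of the random labeling argument of~\cite{CDJ21}, shows that a large induced subgraph nevertheless survives. The labels are drawn after all trees are built, so the algorithm cannot adapt to them.

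\begin{lemma}[Random labels]\label{lem:labels}
There is a set $W$ of at least $m/(6k^2)^k$ nodes of $H$ such that every edge of $H$ inside $W$ is surviving.
\end{lemma}
\begin{proof}
For a node $v$ and $i\in[k]$, collect the potential wake-up times
\[
F_i(v)=\big\{t_{i'}^\ell(v):\ 2i-1\le\ell\le2k-1,\ i'\in[k]\setminus\{i\}\big\}.
\]
We have $|F_i(v)|\le2k^2-1$. At each level $\ell$ in this range, $t_i^\ell(v)=t_i(v)$ by $(A_i)$. Different wake-ups in one run occur in different rounds, so $t_i(v)\notin F_i(v)$.

Let $p=1/(2k^2)$. Choose sets of rounds $Z_1,\ldots,Z_k$ by putting each round in each set independently with probability $p$. Say that $v$ \emph{matches} if, for every $i\in[k]$,
\[
t_i(v)\in Z_i\qquad\text{and}\qquad F_i(v)\cap Z_i=\emptyset.
\]
This happens with probability at least
\[
\big(p(1-p)^{1/p-1}\big)^k\ge(p/e)^k\ge(6k^2)^{-k}.
\]
Fix an outcome in which at least $m/(6k^2)^k$ nodes match, and let $W$ be the set of these nodes.

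Suppose an edge $uv$ inside $W$ clashes at a level $\ell\le2k-1$. By symmetry, assume $t_i^\ell(v)=t_{i'}^\ell(u)$ with $i'\ne i$ and $2i-1\le\ell$. Then $t_i(v)\in F_i(u)$. But $t_i(v)\in Z_i$ and $F_i(u)\cap Z_i=\emptyset$, a contradiction.
\end{proof}

\begin{proof}[Proof of \cref{lem:hard}]
\emph{The family.}
Take any tree on a subset of $[s]$ with maximum degree at most $129q^2$, and choose a leaf. Attach to that leaf a path through all unused identifiers of $[n]$, in increasing order. Let $\cF$ be the family of all trees obtained in this way. It does not depend on the algorithm, and it has the first property in the lemma. The initial tree, rooted at the chosen leaf, can be encoded by its parent function, with the root mapped to itself and absent nodes mapped to $0$. Hence $|\cF|\le(s+1)^s$.

\medskip\noindent\emph{Choosing an edge.}
Let $\chi(v)\in[c]$ be the output of $v$ in the run on $T_{2k}(v)$. At least $m/(c(6k^2)^k)=m/q$ nodes of $W$ share a value of $\chi$. By \cref{lem:host}, two of them are adjacent in $H$. So there is a surviving edge $uv$ with $\chi(u)=\chi(v)$.

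\medskip\noindent\emph{Gluing.}
Let $T$ consist of the edge $uv$, the $u$-side of $uv$ in $T_{2k}(u)$, and the $v$-side of $uv$ in $T_{2k}(v)$. The two sides are disjoint, since otherwise $H$ would have a cycle of length at most $2(2k+1)+1<g$. So $T$ is a tree on a subset of $[s]$ with maximum degree at most $128q^2+1$.

We claim that in the run on $T$, the $u$-side behaves as in the run on $T_{2k}(u)$ and the $v$-side behaves as in the run on $T_{2k}(v)$. Suppose this holds before some round. Then in that round, both sides have the same awake nodes and send the same signals as in their own runs. It remains to check what is read across $uv$.

If $v$ is awake, the round is $t_j(v)$ for some $j$, by $(A_1),\ldots,(A_k)$. In the run on $T_{2k}(v)$ it reads $\sigma_j(u,v)$ from $u$, by $(C_j)$. In the run on $T$ it reads the signal that the root of $T_{2k}(u)$ sends in this round. By $(A_1),\ldots,(A_k)$, the root $u$ has the same $k$ actions at levels $2k-1$ and $2k$. So this signal is also $\sigma_j(u,v)$, by $(B_j)$ at level $2k-1$. The argument for $u$ is symmetric. This proves the claim, and so $u$ and $v$ output the same color on $T$.

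\medskip\noindent\emph{Padding.}
The tree $T$ contains $P_u$, whose far end is a leaf. Attach all unused identifiers to this leaf as an increasing path, obtaining $T'\in\cF$. The path $P_u$ is bare in both $T$ and $T'$, so its gate has the same actions in both runs. Apply \cref{lem:paste} with $\tau=\infty$ to the edge that leaves the gate in the direction of $u$. It shows that $u$ and $v$ have the same outputs on $T'$ as on $T$. The coloring of $T'$ is therefore not proper.
\end{proof}

\end{document}
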